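# An $\widetilde O(n^{2+\delta})$ Time Approximation Algorithm for Mean-Payoff Games

Claude

*Autonomous unpublished manuscript*

**Abstract**

The value of a mean-payoff game is the long-run average reward that one player can secure against the other. For nonnegative rewards, the best bound known to us for approximating the values within any constant factor is the $\widetilde O(n\cdot m)$ bound of value iteration, where $n$ and $m$ are the numbers of vertices and edges. This bound is cubic on dense graphs. We show that for every $\delta>0$ a constant-factor approximation can be computed in time $\widetilde O(n^{2+\delta})$, which on dense graphs is arbitrarily close to linear in the input size. We also show that for every fixed $\varepsilon>0$ a $(1+\varepsilon)$-approximation can be computed in truly subcubic time. Both results extend to ratio games with durations at most $T$, where the constant-factor bound drops from $\widetilde O(n\cdot m\cdot T)$ to $\widetilde O(n^2(nT)^{\delta})$. The algorithms are deterministic and combinatorial. They run value iteration on levels of limited capacity, and the capacities are fixed before the game is seen.

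## 1 Introduction

Take a directed graph with $n$ vertices and $m$ edges in which every vertex is owned by one of two players. Each edge carries an integer *reward* between $0$ and $W$ and an integer *duration* between $1$ and $T$. A path is built by letting the owner of the current vertex pick the next edge, forever. Player 1 wants a large long-run reward per unit of time, and player 2 wants a small one. This is a *ratio game*. When all durations are 1, it is a *mean-payoff game*. The *value* of a vertex is the best rate that player 1 can secure from it. The most basic question is whether the value is positive. This is the Büchi game problem, and it can be solved in $O(n^2)$ time [5]. The next question is how large the value is, at least up to a constant factor. Value iteration answers it in $\widetilde O(n\cdot m\cdot T)$ time. We show that for mean-payoff games the second question can be answered almost within the bound known for the first.

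Mean-payoff games [11] and ratio games are standard models for the throughput and robustness of a system that interacts with an adversarial environment [2, 17]. The exact values of a mean-payoff game can be computed in $O(mn^2W)$ time [9], following [4, 17]. A strongly polynomial algorithm was found recently [15], but the exponents are large: the bound for mean-payoff games derived in [8] is $O(m+n^{58.70})$. Approximation schemes for nonnegative rewards round the rewards and call a pseudo-polynomial algorithm [3]; see also [7] for rounding in energy games. With the algorithm of Brim et al. [4], this approach gives time $\widetilde O(n\cdot m\cdot T)$ for every fixed accuracy. Faster approximation is known when one player owns all vertices [6]. For two players we know of no better bound, however large the constant approximation factor is allowed to be.

**Our contributions.** A *$K$-approximation* consists of numbers $\hat v$ with $\hat v\le \mathrm{val}(v)\le K\hat v$ for all vertices $v$, together with one memoryless strategy that secures $\hat v$ for player 1 from every $v$. The notation $\widetilde O$ hides factors polylogarithmic in $nTW$, and in $1/\varepsilon$ where it occurs.

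1. For every fixed $\delta>0$ there is a constant $K$ such that a $K$-approximation can be computed in time $\widetilde O(n^2(nT)^\delta)$ (Theorem 5.1). For mean-payoff games this is $\widetilde O(n^{2+\delta})$. It improves on $\widetilde O(n\cdot m)$ whenever $m\ge n^{1+\Omega(1)}$, and for dense graphs the exponent is optimal up to $\delta$.
2. For every $\varepsilon\in(0,1]$ a $(1+\varepsilon)$-approximation can be computed in time $\widetilde O(\varepsilon^{-6}n^2(nT)^{1-\delta})$, where $\delta=\Omega(1/\log(2/\varepsilon))$ (Theorem 5.2). For mean-payoff games and fixed $\varepsilon$ this is truly subcubic.

The constant $K$ in the first result is very large, and the exponent in the second tends to 3 as $\varepsilon\to0$. We do not improve the bounds for solving these games exactly, and whether a $(1+\varepsilon)$-approximation is possible in time $\widetilde O(n^{2+\delta})$ remains open.

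The proofs have two parts.

(1) Value iteration lifts every vertex through a sequence of levels. Suppose that we know an upper bound on the number of vertices that end at each level. Then a vertex with too many neighbors in a short range of levels can be moved out of that range without further checks. The running time becomes about $n$ times the sum of these bounds. The counting rule is adapted from the incremental topological ordering algorithm of Bender, Fineman, Gilbert and Tarjan [1]. For the vertices of player 1 we count edges at their heads rather than their tails, as Chatterjee and Henzinger [5] do for the corresponding vertices in Büchi games.

(2) Such bounds are not known in advance, since most of the vertices could end at any one level. Approximation, however, allows us to stretch the distances between levels by a bounded factor. We construct *fixed* capacities of small sum into which every distribution of vertices can be stretched. This is our main technical contribution. The capacities play the role that universal trees play for parity games [10, 14], and our first construction uses the same ruler-like sequence. For exact mean-payoff games, the analogous universal graphs must have size almost linear in the largest weight [12].

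Section 2 contains the definitions. Section 3 gives the algorithm for given capacities, Section 4 constructs the capacities, and Section 5 derives the two approximation algorithms.

## 2 Definitions

**Game graphs and strategies.** A *game graph* consists of a directed graph $(V,E)$ and a partition $(V_1,V_2)$ of $V$. There are no parallel edges, self-loops are allowed, and every vertex has an outgoing edge. Player $i$ chooses the next edge at the vertices of $V_i$. A *memoryless strategy* $\sigma$ of player 1 selects one outgoing edge at each vertex of $V_1$. We write $G_\sigma$ for the graph formed by the selected edges and all edges that leave vertices of $V_2$. We assume $n\ge2$.

**Ratio games.** Let $r:E\to\{0,\dots,W\}$ be the rewards, with $W\ge1$, and let $t:E\to\{1,\dots,T\}$ be the durations. The payoff of an infinite path $e_1e_2\cdots$ is
$$\liminf_{k\to\infty}\ \frac{r(e_1)+\dots+r(e_k)}{t(e_1)+\dots+t(e_k)}.$$
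The value $\mathrm{val}(v)$ is the supremum of the payoffs that player 1 can secure from $v$. The *ratio* of a cycle $\Gamma$ is $r(\Gamma)/t(\Gamma)$.

**Fact 1.** If $\lambda$ is rational and $\mathrm{val}(v)\ge\lambda$, then there is a memoryless $\sigma$ such that every cycle reachable from $v$ in $G_\sigma$ has ratio at least $\lambda$.

This is memoryless determinacy of mean-payoff games [11], applied to the weights $r-\lambda t$. A simple cycle of positive reward has ratio at least $1/(nT)$. Hence every value is $0$ or lies in $[1/(nT),W]$.

**Costs and credits.** Let $c:E\to\mathbb Z$ be a *cost function*, and let $C\ge1$ be an integer upper bound on the costs. Negative costs may be arbitrarily large in absolute value. Let $\mathrm{Win}(c)$ be the set of vertices $v$ for which there is a memoryless $\sigma$ such that no cycle reachable from $v$ in $G_\sigma$ has positive cost. The *credit function* $g^\circ:V\to\mathbb N\cup\{\infty\}$ is the least solution of
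$$g(v)=\begin{cases}\min_{(v,u)\in E}\ \max\{0,\,g(u)+c(v,u)\}&\text{if }v\in V_1,\\[2pt] \max_{(v,u)\in E}\ \max\{0,\,g(u)+c(v,u)\}&\text{if }v\in V_2.\end{cases}\tag{1}$$

LEMMA 2.1. ([4]) *The credit $g^\circ(v)$ is finite if and only if $v\in\mathrm{Win}(c)$. Every finite credit is at most $(n-1)C$.*

*Proof.* For any $\sigma$, let $f(v)$ be the supremum of the costs of the paths from $v$ in $G_\sigma$, including the empty path. Then $f$ is at least the right-hand side of (1) evaluated at $f$, so $g^\circ\le f$ by the Knaster–Tarski theorem. If $\sigma$ witnesses $v\in\mathrm{Win}(c)$, then $f(v)\le(n-1)C$. Conversely, let $\sigma$ select edges that attain the minima in (1) for $g^\circ$. Every edge $(v,u)$ of $G_\sigma$ satisfies $g^\circ(v)\ge g^\circ(u)+c(v,u)$. So no cycle of positive cost is reachable from a vertex of finite credit. ∎

**The gap problem.** Let $K\ge1$. For an integer $\kappa$, put $\kappa_K=\kappa$ if $\kappa\ge0$ and $\kappa_K=\lfloor K\kappa\rfloor$ if $\kappa<0$. Define $c_K(e)=c(e)_K$. The *$K$-gap problem* asks for a set $X\supseteq\mathrm{Win}(c)$ and a memoryless $\sigma$ such that

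- no edge of $G_\sigma$ leaves $X$, and
- no cycle of $G_\sigma$ inside $X$ has positive cost under $c_K$.

**Profiles.** A *profile* is a finite set $Y\subset\mathbb Z$ of *levels*, each with an integer *capacity* $\mathrm{cap}(y)\ge1$. Its *size* is $S=\sum_{y\in Y}\mathrm{cap}(y)$. An *$(N,L)$-load* is a function $w:\{0,\dots,L\}\to\mathbb N$ whose values sum to at most $N$. A point $z$ is *loaded* if $w(z)>0$.

A profile is *$(N,L,K)$-universal* if for every $(N,L)$-load $w$ there is a map $\psi$ from the loaded points to $Y$ such that
$$w(z)\le\mathrm{cap}(\psi(z)),\qquad z'-z\le\psi(z')-\psi(z)\le\lceil K(z'-z)\rceil\quad\text{for }z<z'.\tag{2}$$
A universal profile has size at least $N$. Giving each of $0,\dots,L$ capacity $N$ yields a universal profile of size $N(L+1)$.

## 3 Algorithms for the Gap Problem

We first recall the classical algorithm. We then give an algorithm whose running time is governed by the size of a universal profile.

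**3.1 Classical algorithm.** The algorithm of [4] starts from $g=0$ and repeatedly raises a vertex whose value is smaller than the right-hand side of (1). Values above $(n-1)C$ are replaced by $\infty$. Each vertex is raised $O(nC)$ times, and each time all its incident edges are examined. This computes $g^\circ$, and so solves the gap problem, in time $O(n\cdot m\cdot C)$. Our algorithm visits fewer levels and examines fewer edges at most of them.

**3.2 New algorithm.** Let $D$ be the number of distinct costs, and put $N=n(D+1)$ and $L=nC$. We are given an $(N,L,K)$-universal profile of size $S$ as a sorted list.

**Nodes and arcs.** For each vertex $u$ and each of the $D$ costs $\kappa$ we create a *port* $(u,\kappa)$. The vertices and ports together are the $N$ *nodes*. Each edge $(v,u)$ of cost $\kappa$ gives one *arc*:
$$v\to(u,\kappa)\ \text{ if }v\in V_1,\qquad\qquad (u,\kappa)\to v\ \text{ if }v\in V_2.$$
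Thus the nodes form three *layers*, namely $V_1$, the ports, and $V_2$. Every arc goes from one layer to the next. In-neighbors and out-neighbors always refer to arcs.

**Blocks.** We add a highest level $\top$, with the convention $\top+\kappa=\top$. We give both $\top$ and the lowest level capacity $N$. The size is now at most $3S$. Number the levels consecutively from $0$. A *block* of height $j$ is a nonempty set consisting of the levels whose numbers lie in a range $[i2^j,(i+1)2^j)$. The blocks form a binary tree of height $h=O(\log S)$. The capacity $\mathrm{cap}(B)$ of a block is the sum of the capacities of its levels.

The algorithm assigns a level $g(x)$ to every node $x$. If $g(x)\in B$, let $\mathrm{cnt}(x,B)$ be the number of in-neighbors of $x$ whose level is in $B$. We call $x$ *crowded* if $\mathrm{cnt}(x,B)>\mathrm{cap}(B)$ for some block $B$ containing $g(x)$. We call a node *unsatisfied* if it is

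- a port $(u,\kappa)$ with $g(u,\kappa)<g(u)+\kappa_K$, or
- a vertex of $V_1$ that has no out-neighbor at its own level.

**Algorithm** LIFT

1. Put every node at the lowest level.
2. While there is an unsatisfied node $x$, call RAISE$(x)$.
3. Return $X=\{v\in V: g(v)\ne\top\}$. At each $v\in V_1$, let $\sigma$ select an edge whose port is at level $g(v)$.

**Procedure** RAISE$(x)$

1. While $x$ has an out-neighbor $x'$ with $g(x')=g(x)$, call RAISE$(x')$.
2. Move $x$ to the next level.
3. While $x$ has a crowded out-neighbor $x'$, call RAISE$(x')$.

Recursive calls go to the next layer, so the recursion has depth at most three. Step 1 of RAISE maintains the invariant
$$g(x)\le g(x')\qquad\text{for every arc }x\to x'.\tag{3}$$

**Correctness.** We compare $g$ with a stretched copy of the credit function. This copy is used only in the analysis.

LEMMA 3.1. *There is an assignment $g^*$ of levels to the nodes, different from $\top$ on $\mathrm{Win}(c)$, with the following properties.*

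1. *$g^*(x)\le g^*(x')$ for every arc $x\to x'$.*
2. *Every $v\in V_1$ has an out-neighbor $p$ with $g^*(p)=g^*(v)$.*
3. *$g^*(u,\kappa)\ge g^*(u)+\kappa_K$ for every port.*
4. *At most $\mathrm{cap}(y)$ nodes are assigned to level $y$.*

*Proof.* Extend $g^\circ$ to the ports by $g^\circ(u,\kappa)=\max\{0,g^\circ(u)+\kappa\}$. By Lemma 2.1, all finite values lie in $\{0,\dots,L\}$. Let $w(z)$ be the number of nodes with $g^\circ=z$. Take $\psi$ as in (2), put $\psi(\infty)=\top$, and let $g^*=\psi\circ g^\circ$.

The map $\psi$ is strictly increasing. So items 1 and 2 follow from (1), and item 4 follows from (2).

For item 3, if $g^\circ(u)=\infty$ then both sides are $\top$. Otherwise let $\Delta=g^\circ(u,\kappa)-g^\circ(u)\ge\kappa$. If $\Delta\ge0$, then $g^*(u,\kappa)-g^*(u)\ge\Delta\ge\kappa\ge\kappa_K$. If $\Delta<0$, then $\kappa<0$ and $g^*(u,\kappa)-g^*(u)\ge-\lceil K|\Delta|\rceil\ge\lfloor K\kappa\rfloor$. ∎

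LEMMA 3.2. *Throughout the algorithm $g\le g^*$, and $g(x)<g^*(x)$ whenever* RAISE$(x)$ *is called.*

*Proof.* Initially $g\le g^*$. A call moves its argument up by one level. It therefore suffices to prove the second statement, assuming that both have held so far. There are four kinds of call.

*Case 1: $x=(u,\kappa)$ is an unsatisfied port.* Then $g(x)<g(u)+\kappa_K\le g^*(u)+\kappa_K\le g^*(x)$.

*Case 2: $x\in V_1$ is unsatisfied.* By (3), all its out-neighbors are at higher levels. For the port $p$ of Lemma 3.1(2) we get $g(x)<g(p)\le g^*(p)=g^*(x)$.

*Case 3: $x'$ is raised in Step 1 of* RAISE$(x)$. Then $g(x')=g(x)<g^*(x)\le g^*(x')$.

*Case 4: $x$ is crowded in a block $B$.* Suppose that $g^*(x)=g(x)$. Every in-neighbor $x'$ with $g(x')\in B$ satisfies $g(x')\le g^*(x')\le g^*(x)$. Both ends of this inequality lie in $B$, so $g^*(x')\in B$. Then $g^*$ assigns more than $\mathrm{cap}(B)$ nodes to $B$, which contradicts Lemma 3.1(4). ∎

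LEMMA 3.3. LIFT *terminates and solves the $K$-gap problem.*

*Proof.* Every call moves a node up, and by Lemma 3.2 no node at $\top$ is raised. So the algorithm terminates. Since $g\le g^*$, we have $X\supseteq\mathrm{Win}(c)$.

At termination no node is unsatisfied, so $\sigma$ is well defined. Let $(v,u)$ be an edge of $G_\sigma$ with cost $\kappa$. Then $g(v)\ge g(u,\kappa)$, by the choice of $\sigma$ if $v\in V_1$ and by (3) if $v\in V_2$. Hence $g(v)\ge g(u)+\kappa_K$. It follows that $v\in X$ implies $u\in X$. Summing the inequality around a cycle in $X$ shows that its cost under $c_K$ is at most $0$. ∎

**Running time analysis.** We first show that the counts never exceed the capacities by more than one.

LEMMA 3.4. *At all times, $\mathrm{cnt}(x,B)\le\mathrm{cap}(B)+1$ for every node $x$ and every block $B$ containing $g(x)$. Moreover, $x$ is not crowded immediately before one of its in-neighbors moves.*

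*Proof.* No node is crowded initially, because the lowest level has capacity $N$. A move of $x$ does not make $x$ crowded. Indeed, the counts of the blocks that it stays in do not change, and by (3) the blocks that it enters have count $0$.

A move of an in-neighbor $x'$ increases each count of $x$ by at most one. If this makes $x$ crowded, then Step 3 of RAISE$(x')$ raises $x$ until it is no longer crowded. In the meantime only nodes in layers after that of $x'$ move. All in-neighbors of $x$ lie in the layer of $x'$, so none of them moves while $x$ is crowded. ∎

LEMMA 3.5. LIFT *can be implemented in time $O(NS\log^2S)$.*

*Proof.* The *height* of an arc is the least height of a block containing the levels of both its ends. For each node and each height we keep doubly linked lists of the incoming and of the outgoing arcs of that height, together with their lengths. Crowdedness of a node can then be tested in $O(h)$ time. The arcs needed in Step 1 of RAISE are the outgoing arcs of height $0$.

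Consider a move of $x$. Let $B$ be the smallest block containing its old and its new level. The old level is the last one in the lower child $B_0$ of $B$, and the new level is the first one in the upper child $B_1$. Two kinds of arc change height, and both can be read off the lists of $x$.

*Incoming arcs $x'\to x$ with $g(x')\in B_0$.* These are the incoming arcs of height less than that of $B$. By Lemma 3.4 there are at most $\mathrm{cap}(B_0)+1$ of them. We charge them to the pair $(x,B_0)$. The node $x$ leaves $B_0$ only once.

*Outgoing arcs $x\to x'$ with $g(x')\in B_1$.* After Step 1 no out-neighbor of $x$ is in $B_0$, so these are the outgoing arcs whose height equals that of $B$. Each of them increases $\mathrm{cnt}(x',B_1)$, and we charge it to the pair $(x',B_1)$. By (3), this count never decreases while $x'$ stays in $B_1$. By Lemma 3.4, the pair is charged at most $\mathrm{cap}(B_1)+1$ times in this way.

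The total number of height changes is therefore
$$O\Big(N\sum_B(\mathrm{cap}(B)+1)\Big)=O(NSh),$$
where we used that every block has capacity at least 1 and every level lies in $h+1$ blocks. Only the heads of arcs of the second kind can have become crowded, so Step 3 tests only those nodes. Each height change thus costs $O(h)$. There are $O(NS)$ moves, and each costs a further $O(h)$.

It remains to maintain the set of unsatisfied nodes. A vertex of $V_1$ is unsatisfied exactly when its list of outgoing arcs of height $0$ is empty. A port $(u,\kappa)$ is retested when it moves or when $u$ moves, which gives $O(NS)$ tests in total. Initialization takes $O(m+Nh+S)$ time, and $m\le n^2\le NS$. ∎

THEOREM 3.1. *Let $c$ be a cost function that takes $D$ distinct values, all at most $C$, and let $N=n(D+1)$. Given an $(N,nC,K)$-universal profile of size $S$, algorithm* LIFT *solves the $K$-gap problem in time $O(NS\log^2S)$.*

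## 4 Universal Profiles

We give two constructions, one for large $K$ and one for $K$ close to 1. In both, the capacity of a level is determined by its digits in a base $M=2^b$. For real $y\ge0$ and $j\ge0$, let $d_j(y)=\lfloor y/M^j\rfloor\bmod M$. Note that $d_j(y)=d_j(\lfloor y\rfloor)$.

Fix an $(N,L)$-load $w$. For $J\subseteq\mathbb R$, let $\mu(J)$ be the total load of the points in $J$. For an interval $J$, let $|J|$ be its length. A *stretching* is a continuous, piecewise linear function $\varphi$ whose slopes all lie in $[1,K]$. For any stretching, $\psi=\lfloor\varphi\rfloor$ satisfies the distance conditions in (2). So we only have to find a stretching that respects the capacities.

**4.1 Constant stretch.** Fix $b\ge11$ and put
$$A=2^{11},\qquad \tau=\lceil(b+5)/11\rceil,\qquad K=12M^\tau.$$
Then $M\ge A$, $\tau\ge2$ and $A^\tau\ge32M$. For an integer $k$ define
$$\Pi_k(y)=\prod_{0\le j<k}\gcd(d_j(y),M),$$
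where $\gcd(0,M)=M$ and an empty product is 1. Note that $\Pi_k(y)$ is nondecreasing in $k$.

**Informal description.** We cut an interval into pieces separated by thin strips. A piece that is about $a$ times denser than permitted is moved so that the relevant digit of its position is divisible by $a$. The strips absorb these moves. The dense pieces are few, so the total extra length is small.

**Good intervals.** Let $\theta>0$. A closed interval $I=[\alpha,\beta]$ with $\alpha<\beta$ is *$\theta$-good* if
$$\mu([\alpha,\alpha+\rho])\le\theta\rho\quad\text{and}\quad\mu([\beta-\rho,\beta])\le\theta\rho\qquad\text{for all }0<\rho\le|I|.$$
In particular, its endpoints are not loaded and $\mu(I)\le\theta|I|$. A $\theta$-good interval is $\theta'$-good for every $\theta'\ge\theta$. The *range* of $(I,\theta)$ is the interval
$$\Big[\,|I|+\frac{\mu(I)}{\theta},\ \ K\Big(|I|-\frac{\mu(I)}{2\theta}\Big)\Big].$$
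It contains $[\,2|I|,\,K|I|/2\,]$ and is contained in $[\,|I|,\,K|I|\,]$.

We use the Hardy–Littlewood maximal inequality in the following form [13].

**Fact 2.** Let $\nu$ be a finite measure on $\mathbb R$ and let $\theta>0$. The union of all nondegenerate intervals $J$ with $\nu(J)>\theta|J|$ has Lebesgue measure at most $2\nu(\mathbb R)/\theta$.

The constant 2 arises because every finite family of intervals has a subfamily with the same union that covers no point more than twice.

LEMMA 4.1. *Let $k$ be an integer, and let $I$ be $\theta$-good with $|I|\le M^k/2$. Let $y\ge0$, and let $\ell$ lie in the range of $(I,\theta)$. Then there is a stretching $\varphi$ of $I$ onto $[y,y+\ell]$ such that*
$$w(z)\le\theta A^k\,\Pi_k(\varphi(z))\qquad\text{for every loaded }z\in I.$$

*Proof.* We use induction on $k$. If $k\le0$, let $\varphi$ be linear. Then $w(z)\le\theta|I|\le\theta M^k\le\theta A^k$.

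Now let $k\ge1$. If $|I|\le M^{k-1}/2$, the claim follows from the case $k-1$. So assume $|I|>M^{k-1}/2$.

*Step 1: cutting.* Divide $I$ into $p=\lceil4|I|/M^{k-1}\rceil$ half-open segments $I_1,\dots,I_p$ of equal length $s$. For other indices put $I_i=\emptyset$. We have
$$3\le p\le2M,\qquad M^{k-1}/8\le s\le M^{k-1}/4.$$
Let $\eta=M^{k-\tau}/2$, so that $\eta\le s/2$. Let $U_i=I_{i-1}\cup I_i\cup I_{i+1}$ and $m_i=\mu(U_i)$.

If $m_i>0$, apply Fact 2 to the restriction of $\mu$ to $U_i$, with threshold $16m_i/s$. The exceptional set has measure at most $s/8$. So there is a point $x_i$ in the interior of the first half of $I_i$ such that neither $x_i$ nor $x_i+\eta$ is exceptional. If $m_i=0$, take any point in that interior. In either case, every nondegenerate interval $J\subseteq U_i$ that contains $x_i$ or $x_i+\eta$ satisfies
$$\mu(J)\le(16m_i/s)\,|J|.\tag{4}$$

Call $Z_i=[x_i,x_i+\eta]$ a *strip*. Call the remaining closed intervals of $I$ the *pieces* $J_0,\dots,J_p$. For $0<i<p$, the piece $J_i$ lies between $Z_i$ and $Z_{i+1}$. Every piece has length at most $2s\le M^{k-1}/2$. No endpoint of a strip or piece is loaded.

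*Step 2: classifying.* Since $m_i\le\mu(I)\le2M\theta s$, we have
$$16m_i/s\le32M\theta.\tag{5}$$
By (4) and (5), every strip is $A^\tau\theta$-good. Since $I$ is $\theta$-good, we have $m_1,m_p\le2\theta s$. Hence $J_0$ and $J_p$ are $32\theta$-good.

For $0<i<p$ let $u_i=\max\{m_i,m_{i+1}\}$. Then $\sum_i u_i\le4\mu(I)$. The piece $J_i$ lies in both $U_i$ and $U_{i+1}$, so (4) applies at both of its ends with threshold $16u_i/s$. We call $J_i$ *heavy* if $16u_i/s>A\theta$. All other pieces, including $J_0$ and $J_p$, are *light*. Light pieces are $A\theta$-good.

For a heavy piece, let $a_i$ be the least power of two with $a_iA\theta\ge16u_i/s$. The piece is $a_iA\theta$-good, and $2\le a_i\le M$ by (5). Put $P_i=a_iM^{k-1}$. Then
$$|J_i|\le P_i/4,\qquad P_i\le M^k,\qquad P_i\le\frac{32u_i}{sA\theta}\cdot8s=\frac{u_i}{8\theta}.$$
With $Q=\mu(I)/\theta$, it follows that
$$\sum_{J_i\text{ heavy}}P_i\le Q/2,\qquad\sum_{J_i\text{ heavy}}|J_i|\le Q/8.\tag{6}$$

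*Step 3: choosing lengths.* We assign a set of permitted image lengths to each strip and piece.

- A heavy piece $J_i$ gets exactly $2|J_i|$.
- A light piece $J_i$ gets the range of $(J_i,A\theta)$.
- A strip $Z_i$ gets the range of $(Z_i,A^\tau\theta)$, shortened as follows. Its upper limit is lowered by $P_i$ if $J_i$ is heavy. Its lower limit is raised by $P_{i-1}$ if $J_{i-1}$ is heavy.

The range of a strip has width at least $(K/2-2)\eta\ge2M^k$, so it stays nonempty. By (6), the lower limits sum to at most
$$|I|+\frac QA+\sum_{J_i\text{ heavy}}(|J_i|+P_i)\le|I|+Q.$$
The upper limits sum to at least
$$K|I|-\frac{KQ}{2A}-\sum_{J_i\text{ heavy}}(K|J_i|+P_i)\ge K\Big(|I|-\frac Q2\Big).$$
So we can choose permitted lengths that sum to $\ell$. Lay the images out consecutively, starting at $y$.

Now slide the image of each heavy piece $J_i$ to the right, by less than $P_i$, so that it starts at a multiple of $P_i$. This lengthens the image of $Z_i$ and shortens that of $Z_{i+1}$. Because of the amounts reserved above, the image length of every strip stays in its full range.

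*Step 4: recursion.* Apply the induction hypothesis to each strip and piece with its chosen image, and let $\varphi$ be the concatenation of the resulting maps.

- For a light piece use $(k-1,A\theta)$. This gives $w(z)\le\theta A^k\Pi_{k-1}(\varphi(z))$.
- For a strip use $(k-\tau,A^\tau\theta)$. This gives $w(z)\le\theta A^k\Pi_{k-\tau}(\varphi(z))$.
- For a heavy piece use $(k-1,a_iA\theta)$. This gives $w(z)\le a_i\theta A^k\Pi_{k-1}(\varphi(z))$.

The first two bounds imply the claim. The image of a heavy piece starts at a multiple of $a_iM^{k-1}$ and has length at most $M^{k-1}$, and its loaded points map to its interior. Hence $a_i$ divides $d_{k-1}(\varphi(z))$. So $a_i\Pi_{k-1}(\varphi(z))\le\Pi_k(\varphi(z))$, and the third bound implies the claim as well. ∎

THEOREM 4.1. *For every fixed $\delta\in(0,1/2]$ there is a constant $K=2^{O(\delta^{-2}\log^2(1/\delta))}$ such that, for all $N,L\ge1$, there is an $(N,L,K)$-universal profile of size $O(NL^\delta)$. It can be listed in time $O(NL^\delta\log(2L))$.*

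*Proof.* Choose $b=O(\delta^{-1}\log(1/\delta))$ such that $11+\log_2(1+b/2)\le\delta b$. Let $H$ be the least integer with $M^H\ge6L$. For integers $0\le y<M^H$ put
$$\mathrm{cap}(y)=\big\lfloor(N/L)\,A^H\,\Pi_H(y)\big\rfloor,$$
and discard the levels of capacity $0$.

For any $(N,L)$-load, the interval $[-L,2L]$ is $(N/L)$-good. Apply Lemma 4.1 to it with $k=H$, $y=0$ and $\ell=6L$. Since loads are integers, the resulting $\psi=\lfloor\varphi\rfloor$ satisfies (2).

We have $\sum_{d=0}^{M-1}\gcd(d,M)=M(1+b/2)$. Hence the size is at most
$$\frac NL\big(AM(1+b/2)\big)^H\le\frac NL\,(M^H)^{1+\delta}\le\frac NL\,(6ML)^{1+\delta}=O(NL^\delta).$$

To list the profile, search through the digit strings from the most significant digit down. Extend a prefix only if padding it with zeros gives positive capacity. The digit $0$ maximizes every factor, so no level is missed. Every extended prefix leads to a level, so the search makes $O(MH)$ capacity tests per level. Each test takes $O(1)$ arithmetic operations if the partial products are kept. ∎

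**4.2 Stretch close to one.** Fix $b\ge6$ and put $K=1+4/M$ and $\gamma=5/4$. Note that $\gamma^3<2$. Let $H$ be the least positive integer with $M^H\ge L$. We call a digit *central* if it is one of the nine values $M-3,\ M-2,\ M-1,\ 0,\ 1,\dots,5$.

**Informal description.** With little stretch available, we can move only those points whose surroundings are dominated by their immediate neighborhood. We give each such point a central digit at the corresponding scale. A heavily loaded point has this property at most scales.

**Dominant points.** For a loaded point $z$ and $k\ge0$, let $\omega_k(z)=\mu([z-M^k,z+M^k])$. We call $z$ *$k$-dominant* if
$$\omega_{k+j}(z)\le\gamma^j\omega_k(z)\qquad\text{for all }j\ge1.$$
The next lemma is a form of Pliss's lemma [16].

LEMMA 4.2. *If a loaded point $z$ fails to be $k$-dominant for $f$ values of $k\in\{0,\dots,H-1\}$, then $w(z)\le N\gamma^{-f}$.*

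*Proof.* Take the least such value $k$ and a number $j\ge1$ with $\omega_{k+j}(z)>\gamma^j\omega_k(z)$. Repeat with the least such value that is at least $k+j$, and so on. The resulting intervals $[k,k+j)$ are disjoint and cover all $f$ values. The sequence $\omega_k(z)$ is nondecreasing, so in total it grows by a factor of at least $\gamma^f$. It starts at $\omega_0(z)\ge w(z)$ and never exceeds $N$. ∎

**Centers and zones.** For each $0\le k<H$, choose a maximal set of $k$-dominant points whose pairwise distances exceed $2M^k$. These are the *centers of order $k$*. Every $k$-dominant point is within $2M^k$ of one of them.

The *zone* of a center $z$ of order $k$ is $[z-M^{k+2},z+M^{k+2}]$. Its *free part* is what remains after removing all zones of smaller order.

LEMMA 4.3. *Zones of the same order are disjoint. In each half of a zone of order $k$, the free part has measure at least $M^{k+2}/2$.*

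*Proof.* We first show that, for $j\ge1$, an interval of length at most $M^{k+j}-M^k$ contains at most $\gamma^j$ centers of order $k$. Among the centers in the interval, let $z$ minimize $\omega_k$. The balls of radius $M^k$ around these centers are disjoint. Each has load at least $\omega_k(z)$, and all of them lie within distance $M^{k+j}$ of $z$. Since $z$ is $k$-dominant, there are at most $\gamma^j$ of them.

Taking $j=3$ shows that distinct centers of order $k$ are more than $M^{k+3}-M^k>2M^{k+2}$ apart. This proves the first statement.

Now consider one half of a zone of order $k$, and let $1\le i\le k$. The zones of order $k-i$ that meet it have their centers in an interval of length at most $M^{k+2}+2M^{k+1}\le M^{k+3}-M^{k-i}$. So there are at most $\gamma^{i+3}<2\gamma^i$ of them. Together, the zones of smaller order therefore cover a measure of at most
$$\sum_{i\ge1}2\gamma^i\cdot2M^{k+2-i}=\frac{4\gamma}{M-\gamma}\,M^{k+2}\le\frac{M^{k+2}}2.\qquad∎$$

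LEMMA 4.4. *There is a stretching $\varphi:[0,L]\to[0,M^{H+1})$ such that $d_k(\varphi(z))$ is central whenever $0\le k<H$ and $z$ is $k$-dominant.*

*Proof.* For a center $z$ of order $k$, define a continuous function $\beta_{k,z}:\mathbb R\to[0,1]$ as follows. It vanishes outside the zone and equals 1 at $z$. It increases at a constant rate on the free part of the left half and decreases at a constant rate on the free part of the right half. Elsewhere its slope is $0$. By Lemma 4.3, its slopes are at most $2/M^{k+2}$ in absolute value. Put
$$\varphi(x)=\Big(1+\frac2M\Big)x+\sum_{k,z}a_{k,z}\,\beta_{k,z}(x),\qquad0\le a_{k,z}<M^{k+1}.$$

The free parts of distinct zones are disjoint. For zones of the same order this follows from Lemma 4.3, and for zones of different orders it holds by definition. So at almost every point at most one term of the sum has nonzero slope, and that slope is at most $2/M$ in absolute value. Thus $\varphi$ is a stretching. At most one term of each order is nonzero at any point, so $0\le\varphi\le2L+2M^H<M^{H+1}$ on $[0,L]$.

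Choose the coefficients in decreasing order of $k$. For a center $z$ of order $k$, choose $a_{k,z}$ so that the linear term and the terms of order at least $k$ sum to a multiple $y$ of $M^{k+1}$ at $z$. These choices are independent for different centers of the same order, because their zones are disjoint.

The terms of smaller order contribute between $0$ and $\sum_{i<k}M^{i+1}\le2M^k$ at $z$. If $|z'-z|\le2M^k$, then $|\varphi(z')-\varphi(z)|\le3M^k$. Hence
$$-3M^k\le\varphi(z')-y\le5M^k,$$
and $d_k(\varphi(z'))$ is central. Every $k$-dominant point $z'$ is this close to a center of order $k$. ∎

THEOREM 4.2. *For $M=2^b\ge64$ and all $N,L\ge1$, there is an $(N,L,1+4/M)$-universal profile of size $S\le M^2NL^{1-1/(4b)}$. It can be listed in time $O(MS\log(2L))$.*

*Proof.* For an integer $0\le y<M^{H+1}$, let $f(y)$ be the number of digits among $d_0(y),\dots,d_{H-1}(y)$ that are not central. Put $\mathrm{cap}(y)=\lfloor N\gamma^{-f(y)}\rfloor$, and discard the levels of capacity $0$. By Lemmas 4.2 and 4.4, this profile is universal. Its size is at most
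$$NM\Big(9+\frac45(M-9)\Big)^H\le NM\big(2^{-1/4}M\big)^H=NM\,(M^H)^{1-1/(4b)}\le M^2NL^{1-1/(4b)}.$$
The first inequality uses $M\ge64$, and the last uses $M^H\le ML$. The profile is listed as in Theorem 4.1. ∎

## 5 Approximation Algorithms

We reduce approximation to a small number of gap problems, each with few distinct costs.

**Rounding.** Let $q\ge4$ be a power of two, and let
$$F=\{a2^i:\ a,i\in\mathbb Z,\ q\le a<2q\}.$$
Consecutive elements of $F$ differ by a factor of at most $1+1/q$. For an integer $x$, let $\mathrm{up}(x)$ be the least element of $F\cup\{0\}\cup(-F)$ that is at least $x$. It is an integer, and $x\le\mathrm{up}(x)\le x+|x|/q$.

For a threshold $\lambda\in F$ define
$$R(e)=\min\{\lfloor q\,r(e)/\lambda\rfloor,\ 2qnT\},\qquad c^\lambda(e)=\mathrm{up}\big(q\,t(e)-R(e)\big).$$
These costs are at most $C=2qT$, and they take $O(q\log(qnT))$ distinct values. Let $(X_\lambda,\sigma_\lambda)$ be a solution of the $K$-gap problem for $c^\lambda$.

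LEMMA 5.1. *The following assertions hold.*

1. *If $\mathrm{val}(v)\ge(1+4/q)\lambda$, then $v\in X_\lambda$.*
2. *Every cycle of $G_{\sigma_\lambda}$ inside $X_\lambda$ has ratio at least $(1-1/q)\lambda/K$.*

*Proof.* 1. By Fact 1 it suffices to show that a simple cycle $\Gamma$ of ratio at least $(1+4/q)\lambda$ has $c^\lambda(\Gamma)\le0$. The rounding bound gives
$$c^\lambda(\Gamma)\le(q+1)\,t(\Gamma)-(1-1/q)\,R(\Gamma).$$
If $R(e)=2qnT$ for some edge of $\Gamma$, the right-hand side is at most $(q+1)nT-2(q-1)nT\le0$. Otherwise $R(e)\ge q\,r(e)/\lambda-t(e)$ for every edge of $\Gamma$, so $R(\Gamma)\ge(q+3)\,t(\Gamma)$. The claim then follows from $(1-1/q)(q+3)\ge q+1$.

2. We have $c^\lambda(e)\ge q\,t(e)-q\,r(e)/\lambda$. Also, $c^\lambda_K(e)$ either equals $c^\lambda(e)$ or is at least $Kc^\lambda(e)-1$. Since $K\ge1$ and $t(e)\ge1$, in both cases
$$c_K^\lambda(e)\ge(q-1)\,t(e)-Kq\,r(e)/\lambda.$$
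Sum this over the cycle and use that its cost under $c^\lambda_K$ is at most $0$. ∎

**The algorithm.** Solve the gap problem for each of the $O(q\log(nTW))$ thresholds $\lambda\in F\cap[1/(4nT),W]$. For a vertex $v$, let $\lambda(v)$ be the largest threshold with $v\in X_\lambda$, and let $\lambda(v)=0$ if there is none. Output
$$\hat v=(1-1/q)\,\lambda(v)/K.$$
At $v\in V_1$, play according to $\sigma_{\lambda(v)}$ if $\lambda(v)>0$, and arbitrarily otherwise.

LEMMA 5.2. *The output is a $K(1+10/q)$-approximation.*

*Proof.* Consider a path that follows the output strategy from a vertex $v$ with $\lambda(v)>0$. No edge of $G_{\sigma_\lambda}$ leaves $X_\lambda$, so $\lambda(\cdot)$ never decreases along the path. It is therefore eventually equal to some $\lambda\ge\lambda(v)$. From then on the path stays in $X_\lambda$ and follows $\sigma_\lambda$. Every finite part of this tail decomposes into cycles and fewer than $n$ further edges. By Lemma 5.1(2), the payoff is at least $\hat v$. If $\lambda(v)=0$, the same holds because rewards are nonnegative. In particular, $\hat v\le\mathrm{val}(v)$.

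If $\mathrm{val}(v)=0$, there is nothing more to prove. Otherwise $1/(nT)\le\mathrm{val}(v)\le W$. The largest $\lambda\in F$ with $(1+4/q)\lambda\le\mathrm{val}(v)$ is then one of the thresholds, and $\lambda(v)\ge\lambda$ by Lemma 5.1(1). Hence
$$\mathrm{val}(v)\le(1+4/q)(1+1/q)\,\lambda(v)=\frac{(1+4/q)(1+1/q)}{1-1/q}\,K\hat v\le(1+10/q)\,K\hat v.\qquad∎$$

**Running time.** In each gap problem we have $N=O(nq\log(qnT))$ and $L=2qnT$. By Theorem 3.1, a universal profile of size $S$ gives total time $\widetilde O(qNS)$.

For a constant factor, take $q=4$ and the profile of Theorem 4.1. Then $N=\widetilde O(n)$ and $S=\widetilde O(n(nT)^\delta)$, which gives the first result.

THEOREM 5.1. *For every fixed $\delta\in(0,1/2]$ there is a constant $K=2^{O(\delta^{-2}\log^2(1/\delta))}$ such that a $K$-approximation of a ratio game can be computed deterministically in time $\widetilde O(n^2(nT)^\delta)$. For mean-payoff games with nonnegative rewards, the time is $\widetilde O(n^{2+\delta})$.*

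For a factor $1+\varepsilon$, let $q=M$ be the least power of two that is at least $\max\{64,16/\varepsilon\}$, and take the profile of Theorem 4.2. The approximation factor is $(1+4/M)(1+10/M)\le1+\varepsilon$. With $\delta=1/(4\log_2M)$ we have
$$qNS\le q^3N^2L^{1-\delta}=\widetilde O\big(q^6n^2(nT)^{1-\delta}\big).$$

THEOREM 5.2. *For every $\varepsilon\in(0,1]$, a $(1+\varepsilon)$-approximation of a ratio game can be computed deterministically in time $\widetilde O(\varepsilon^{-6}n^2(nT)^{1-\delta})$, where $\delta=\Omega(1/\log(2/\varepsilon))$. For mean-payoff games with nonnegative rewards and fixed $\varepsilon$, the time is $\widetilde O(n^{3-\delta})$.*
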